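\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\title{\textbf{Direct Proofs for One-Row $q$-Decomposition Numbers and
Composition Factors of the Polynomial Representation of DAHA}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
N. Enomoto expanded the one-row vector of the Fock space of
$U_q(\widehat{\mathfrak{sl}}_\ell)$ in the upper global basis, and deduced
M. Kasatani's conjecture on the polynomial representation of DAHA. We give short,
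independent proofs of both results. For the first, we deform the one-row vector to a
polynomial in an auxiliary variable, and one norm computation shows that its
coefficients are global basis elements. For the second, we show that every
subrepresentation is a multi-wheel ideal by working in the Laurent polynomial ring
itself. No crystal operators, degenerations of DAHA or equivalences of categories are
used.
\end{abstract}

\section{Introduction}

\paragraph{$q$-decomposition numbers}
Fix $\ell\ge2$ and put $N=[n/\ell]$. Leclerc and Thibon \cite{LT1} constructed the
global basis of the Fock space of $U_q(\widehat{\mathfrak{sl}}_\ell)$. Its
coefficients $d_{\lambda\mu}(q)$ specialize to the decomposition numbers of the
$v$-Schur algebra \cite{VV}. The Main Theorem of Enomoto's paper \cite{E} determines
them for $\lambda=(n)$. His proof uses the crystal of the Fock space, Kashiwara's
formula for the action of $E_i$ on the upper global basis, and a result from
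Kashiwara's theory of level zero representations.

\paragraph{The Kasatani Conjecture}
When $\zeta^\ell\tau^r=1$, the polynomial representation of the double affine Hecke
algebra (DAHA) of type $GL_n$ contains a chain of ideals defined by wheel conditions.
Kasatani \cite{Kasa} conjectured that this is a composition series. Enomoto derived
the conjecture from his Main Theorem for $(\ell,r)=1$ and $\ell\neq2$, through the
degenerate DAHA, the rational DAHA and the $v$-Schur algebra. Etingof and Stoica
\cite{ES} removed the restriction on $\ell$. They work in the rational DAHA with the
restriction functors of \cite{BE}, and rely on the same comparison to return to DAHA.

\paragraph{Main results}
We reprove the formula
\[
\langle(n)|=\sum_{i=0}^{N}q^i\,G^{up}(\mu_i^{(n)})
\]
for all $\ell\ge2$ (Theorem \ref{main}), and Kasatani's conjecture with no restriction
on $\ell$ or on $(\ell,r)$ (Theorem \ref{kas}).

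\paragraph{Strategy in the Fock space}
We write down a polynomial $\Psi_n(t)$ whose value at $t=q$ is $\langle(n)|$. Its
coefficients are bar-invariant and have norm $1+O(q)$, and their leading terms can be
read off at $q=1$. These properties identify them with the $G^{up}(\mu_i^{(n)})$. The
only inputs are the basic properties of the operators that define the global basis.

\paragraph{Strategy for DAHA}
The support of every nonzero subquotient contains a point made of isolated wheels and
isolated coordinates. At such a point, comparing a subrepresentation with a wheel
ideal is a question about monomial ideals. The only inputs are standard facts on the
polynomial representation and Macdonald's evaluation formula.

\medskip
Sections 2 and 3 state the facts that we quote. Section 4 depends only on Section 3,
and Section 5 only on Section 2. Borrowed ideas are credited in Section \ref{rems}.

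\section{DAHA and the Kasatani Conjecture}

\subsection{Polynomial representation}
Let $\bb K$ be a field of characteristic zero and $r\ge1$. Let
$\zeta^{1/2},\tau\in\bb K^\times$ satisfy
\begin{equation}\label{par}
\zeta^a\tau^b=1\iff(a,b)\in\bb Z\cdot(\ell,r).
\end{equation}
This covers the specializations in \cite{E} and \cite{Kasa}. In particular, $\zeta$
and $\tau$ are not roots of unity.

We follow the conventions of \cite{Kasa}; those of \cite{E} are obtained by inverting
the variables. Put $V_n=\bb K[x_1^{\pm1},\dots,x_n^{\pm1}]$ and define $x_i$ for all
$i\in\bb Z$ by $x_{i+n}=\tau^{-1}x_i$. Coordinates of points are extended in the same
way. The DAHA $\HH_n$ is generated by $X_j^{\pm1}$, $T_i$ $(1\le i<n)$ and
$\omega^{\pm1}$. Here $X_j$ acts on $V_n$ as multiplication by $x_j$, and
\begin{equation}\label{T}
T_i=\zeta^{-1/2}\,\frac{\zeta x_i-x_{i+1}}{x_i-x_{i+1}}\,s_i
-\frac{(\zeta^{1/2}-\zeta^{-1/2})x_{i+1}}{x_i-x_{i+1}},\qquad
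\omega f=f(x_0,\dots,x_{n-1}).
\end{equation}
Thus subrepresentations are ideals. Put
$Y_i=T_i\cdots T_{n-1}\omega T_1^{-1}\cdots T_{i-1}^{-1}$ and $\rho_i=\frac{n+1}2-i$.
Let $W_n$ be the group of bijections $w$ of $\bb Z$ with $w(i+n)=w(i)+n$. It acts on
points by $(wz)_{w(i)}=z_i$, and we write $f^w(z)=f(wz)$.

We use the following standard facts; see \cite{Ch}, \cite[\S2]{Kasa} and
\cite[Chapter VI]{Mac}.
\begin{enumerate}[(D1)]
\item The $T_i$ and $X_j^{\pm1}$ generate an affine Hecke algebra. The $T_i$ satisfy
the braid relations, $(T_i-\zeta^{1/2})(T_i+\zeta^{-1/2})=0$ and $T_iX_iT_i=X_{i+1}$,
and symmetric polynomials in $X$ are central in this subalgebra. An $X$-eigenvector of
weight $z$ generates a finite-dimensional module over it. The $\HH_n$-module generated
by such a vector is $X$-locally finite, with weights in $W_nz$.
\item $V_n$ is induced from the character $T_i\mapsto\zeta^{1/2}$,
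$Y_i\mapsto\zeta^{\rho_i}$. The $Y_i$ are triangular on monomials. The diagonal entry
at $x^\lambda$ is $\tau^{\lambda_i}\zeta^{\rho(\lambda)_i}$, where $\rho(\lambda)$ is
a permutation of $\rho$. The product $Y_1\cdots Y_n$ acts as $\tau^d$ in degree $d$.
\item $\HH_n$ has an anti-automorphism fixing $T_i$ and exchanging $X_j$ with
$Y_j^{-1}$. For $c\ne0$ it has an automorphism fixing $T_i,Y_j$ and sending $X_j$ to
$cX_j$.
\item Replace $\zeta$ by an indeterminate $t$. Symmetric polynomials in $Y$ are
dominance-triangular on the monomial symmetric polynomials $m_\lambda$, with entries
regular at $t=\zeta$. They act on the Macdonald polynomial
$P_\lambda=m_\lambda+\cdots$ by their values at $(\tau^{\lambda_i}t^{\rho_i})_i$. For
$j\le n$, the evaluation formula \cite[VI (6.11$'$)]{Mac} gives
\begin{equation}\label{ev}
P_{(K^j)}(1,t,\dots,t^{n-1})=t^{K\binom j2}\prod_{a=0}^{K-1}\prod_{i=1}^{j}
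\frac{1-\tau^at^{\,n+1-i}}{1-\tau^at^{\,i}}.
\end{equation}
\end{enumerate}

\subsection{Multi-wheel condition}
Points will have nonzero coordinates in an algebraically closed field $\Omega$ of
infinite transcendence degree over $\bb K$.

\begin{dfn}
A \emph{wheel} of a point $z$ is a sequence of integers
\[
j_0<j_1<\dots<j_\ell=j_0+rn\quad\text{with}\quad z_{j_{a+1}}=\zeta z_{j_a}
\quad(0\le a<\ell),
\]
taken up to cyclic renumbering and translation by $n\bb Z$. Its \emph{links} are the
$\ell$ pairs $(j_a,j_{a+1})$, taken up to translation by $n\bb Z$. Let $Z_m$ be the
set of points having $m$ wheels that are disjoint modulo $n$, and let
$I_m\subset V_n$ be its ideal.
\end{dfn}

By \eqref{par}, the integers $j_0,\dots,j_{\ell-1}$ are distinct modulo $n$. Writing
$j_a=i_a+p_an$ with $1\le i_a\le n$ gives Kasatani's form of the condition:
$z_{i_{a+1}}=\zeta\tau^{s_a}z_{i_a}$, where $s_a=p_{a+1}-p_a\ge0$, $\sum s_a=r$, and
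$i_a<i_{a+1}$ if $s_a=0$.

Each component of $Z_m$ is obtained by prescribing the indices of $m$ wheels. It has
one free parameter for each wheel and one for each remaining coordinate. By
\cite[Theorem 6.3]{Kasa},
\begin{equation}\label{chain}
0=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_{N+1}=V_n
\end{equation}
is a chain of subrepresentations. Indeed, $Z_m$ is stable under shifting the indices.
A generic point $z$ of a component of $Z_m$ has exactly $m$ wheels, has
$z_i\neq z_{i+1}$, and has $s_iz\in Z_m$ unless $z_{i+1}=\zeta z_i$. So \eqref{T}
preserves $I_m$. The Kasatani Conjecture \cite[Conjecture 6.4]{Kasa} asserts that the
quotients in \eqref{chain} are irreducible.

\section{Global Basis of Fock Space}

\subsection{Operators on the Fock space}
Let $\FF$ be the $\bb Q(q)$-vector space with basis $|\lambda\rangle$ indexed by
partitions. Give it the bilinear form for which this basis is orthonormal, and write
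$A^*$ for the adjoint of $A$. The form identifies $\FF$ with its graded dual, and
$\langle\lambda|$ with $|\lambda\rangle$.

We label the basis as in \cite{E}, so our $|\lambda\rangle$ is the vector
$|\lambda'\rangle$ of \cite{LT1,LT2}. The operator $F_i$ adds a box of residue $i$
with coefficient $q^e$, where $e$ is the number of addable $i$-boxes below it minus
the number of removable $i$-boxes below it. Let $B_k$ $(k\ne0)$ be the Heisenberg
operators in the normalization of \cite{LT1,LT2}. For $k\ge1$ put
\[
b_k=(-1)^{k\ell-1}B_{-k},\qquad a_k=q^{k(\ell-1)}b_k,\qquad
\gamma_k=1+q^{2k}+\dots+q^{2k(\ell-1)}.
\]
The following facts are from \cite{KMS} and \cite{LT1,LT2}; they are also surveyed in
\cite[Part 1]{La}.
\begin{enumerate}[(F1)]
\item $B_k=B_{-k}^*$. The $a_k$ commute with each other, $a_k$ and $a_k^*$ commute
with the $F_i$, and $[a_j^*,a_k]=\delta_{jk}\,k\gamma_k$.
\item The vectors obtained from $|\emptyset\rangle$ by applying the $F_i$ and $b_k$
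span $\FF$. They are fixed by the bar involution, which is semilinear for
$q\mapsto q^{-1}$.
\item In the labelling of \cite{LT2}, the coefficient of $x^j$ in
$\exp(\sum_{k\ge1}B_kx^k/k)$ removes a horizontal strip of $j$ ribbons of length
$\ell$, with coefficient $(-q)^{-\mathrm{spin}}$. In particular, the matrix entries of
$a_k$ lie in $\bb Q[q^{\pm1}]$. At $q=1$, if our $|\lambda\rangle$ is identified with
the Schur function $s_\lambda$, then $a_k$ is multiplication by the power sum
$p_{k\ell}$.
\end{enumerate}

Put $|(m)\rangle=0$ for $m<0$. On one-row vectors we have
\begin{equation}\label{row}
F_i^*|(n)\rangle=\delta_{i,n-1}\,q^{\epsilon(n)}|(n-1)\rangle,\qquad
a_k^*|(n)\rangle=|(n-k\ell)\rangle.
\end{equation}
Here $\delta_{i,n-1}$ compares residues modulo $\ell$, and $\epsilon(n)$ is $1$ if
$\ell\mid n$ and $0$ otherwise. The first formula holds because the only addable box
below the first row has residue $-1$. For the second, our rows are columns in (F3),
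and a horizontal ribbon strip in a column has at most one ribbon. So the exponential
in (F3) acts on these vectors as $1+(-q)^{1-\ell}x\sigma$, where
$\sigma|(n)\rangle=|(n-\ell)\rangle$. Taking logarithms gives
$B_k=(-1)^{k\ell-1}q^{-k(\ell-1)}\sigma^k$ on them.

\subsection{Lower and upper global basis}
The lower global basis \cite[Theorem 4.1]{LT1} consists of the bar-invariant vectors
\[
G^{low}(\mu)=|\mu\rangle+\sum_{\lambda\rhd\mu}d_{\lambda\mu}(q)|\lambda\rangle,
\qquad d_{\lambda\mu}(q)\in q\bb Z[q].
\]
The upper global basis $\{G^{up}(\mu)\}$ is its dual basis. With $d_{\mu\mu}=1$, we
have $\langle\lambda|=\sum_\mu d_{\lambda\mu}(q)G^{up}(\mu)$, and hence
\begin{equation}\label{up}
G^{up}(\mu)\in|\mu\rangle+\sum_{\nu\lhd\mu}q\bb Z[q]\,|\nu\rangle.
\end{equation}

\section{Main Theorem}

\subsection{Main Theorem}
\begin{dfn}
For $0\le i\le N$, arrange $n-(N-i)\ell$ boxes in rows of length $\ell-1$, the last
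row possibly shorter. Then add $(N-i)\ell$ boxes to the first row. The resulting
partition is $\mu_i^{(n)}$.
\end{dfn}

For $n=10$ and $\ell=3$ these are $(10)$, $(8,2)$, $(5,2,2,1)$ and $(2^5)$.

\begin{thm}\label{main}
We have $\langle(n)|=\sum_{i=0}^Nq^iG^{up}(\mu_i^{(n)})$. Equivalently,
$d_{(n),\mu}(q)$ is $q^i$ for $\mu=\mu_i^{(n)}$, and is zero for all other $\mu$.
\end{thm}

In the labelling of \cite{E}, the theorem of \cite{VV} reads
$[W^{\lambda'}:L^{\mu'}]=d_{\lambda\mu}(1)$ for the $v$-Schur algebra at a primitive
$\ell$-th root of unity. This gives the following.

\begin{cor}
$[W^{(1^n)}:L^{\mu'}]$ is $1$ if $\mu$ is one of the $\mu_i^{(n)}$, and is $0$
otherwise.
\end{cor}

\subsection{Proof of Main Theorem}
\subsubsection{Key Lemmas}
Let $t$ be an indeterminate and put $T=t/q$. Define operators $A_j(t)$ and vectors
$\Psi_n(t)$ by
\[
\sum_{j\ge0}A_j(t)x^j=\exp\Big(\sum_{k\ge1}(1-T^k)\,a_k\frac{x^k}{k}\Big),\qquad
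\Psi_n(t)=\sum_{j=0}^NT^{N-j}A_j(t)\,|(n-j\ell)\rangle,
\]
and put $\Psi_n=0$ for $n<0$. Since $A_j(t)$ has degree at most $j$ in $t$, we can
write $\Psi_n(t)=\sum_{i=0}^Nt^i\Psi_{n,i}$. Setting $t=q$ kills every $A_j$ with
$j>0$, so
\begin{equation}\label{sum}
|(n)\rangle=\sum_{i=0}^Nq^i\Psi_{n,i}.
\end{equation}
It remains to show that $\Psi_{n,i}=G^{up}(\mu_i^{(n)})$.

By (F1), $F_i^*$ commutes with $A_j(t)$, and
$[a_k^*,A_j(t)]=(1-T^k)\gamma_kA_{j-k}(t)$, where $A_j=0$ for $j<0$. Together with
\eqref{row}, this gives
\begin{equation}\label{eig}
F_i^*\Psi_n(t)=\delta_{i,n-1}\,t^{\epsilon(n)}\Psi_{n-1}(t),\qquad
a_k^*\Psi_n(t)=\beta_k(t)\Psi_{n-k\ell}(t),
\end{equation}
where $\beta_k(t)=T^k+(1-T^k)\gamma_k=1+(\gamma_k-1)(1-T^k)$.

\begin{lem}\label{bar}
The coefficients of $\Psi_{n,i}$ in the upper global basis are bar-invariant elements
of $\bb Q[q^{\pm1}]$.
\end{lem}
\begin{proof}
Write $[m]_k=(q^{km}-q^{-km})/(q^k-q^{-k})$. The second formula in \eqref{eig} is
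equivalent to
\[
b_k^*\Psi_n(t)=\big([\ell]_k-t^k[\ell-1]_k\big)\Psi_{n-k\ell}(t).
\]
So, for each spanning vector $v$ in (F2), the polynomial $(\Psi_n(t),v)$ has
bar-invariant coefficients. By semilinearity,
$(\Psi_{n,i},\overline v)=\overline{(\Psi_{n,i},v)}$ for all $v\in\FF$. Take
$v=G^{low}(\mu)$. The value is a Laurent polynomial by (F3).
\end{proof}

\begin{lem}\label{norm}
$(\Psi_{n,i},\Psi_{n,i})\in1+q\bb Q[q]$ for $0\le i\le N$.
\end{lem}
\begin{proof}
Let $u$ be another indeterminate and put $U=u/q$. Move each $A_j(u)$ across the form
and use \eqref{row}. This shows that $(|(m)\rangle,\Psi_m(u))$ is the coefficient of
$x^{[m/\ell]}$ in
\[
\frac1{1-Ux}\exp\Big(\sum_k(1-U^k)\frac{x^k}k\Big)=\frac1{1-x},
\]
so it equals $1$. Next move each $A_j(t)$ across the form and use \eqref{eig}. It
follows that $(\Psi_n(t),\Psi_n(u))$ is the coefficient of $x^N$ in
\[
\frac1{1-Tx}\exp\Big(\sum_k(1-T^k)\beta_k(u)\frac{x^k}k\Big)
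=\exp\Big(\sum_k\Big(1+\frac{\gamma_k-1}{q^{2k}}(q^k-t^k)(q^k-u^k)\Big)
\frac{x^k}k\Big).
\]
Since $\ell\ge2$, we have $(\gamma_k-1)/q^{2k}\in1+q\bb Z[q]$. So the coefficients of
this series are polynomials in $q$, and at $q=0$ the series is $1/((1-x)(1-tux))$.
Take the coefficient of $x^Nt^iu^i$.
\end{proof}

\begin{lem}\label{lead}
At $q=1$, the vector $\Psi_{n,i}$ is the sum of the monomial symmetric functions
$m_\lambda$ over the partitions $\lambda$ of $n$ with $\sum_j[\lambda_j/\ell]=N-i$.
The lexicographically greatest such partition is $\mu_i^{(n)}$.
\end{lem}
\begin{proof}
Put $t=\theta^\ell$. By (F3), at $q=1$ the vector $\theta^{n-N\ell}\Psi_n(t)$ is the
part of degree $n$ in the variables $y_j$ of
\[
\prod_j\frac{1-\theta^\ell y_j^\ell}{1-y_j^\ell}\cdot\frac1{1-\theta y_j}
=\prod_j\sum_{e\ge0}\theta^{\,e-\ell[e/\ell]}y_j^e.
\]
This proves the first assertion. To maximize $\lambda$, put all $N-i$ multiples of
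$\ell$ in the first row. Then distribute the remaining boxes from the top, at most
$\ell-1$ to each row.
\end{proof}

\subsubsection{Proof of Main Theorem}
Write $\Psi_{n,i}=\sum_\mu c_\mu G^{up}(\mu)$. Let $q^{-d}$ be the lowest power of $q$
occurring in any $c_\mu$, and let $e_\mu\in\bb Q$ be its coefficient in $c_\mu$. By
\eqref{up}, the lowest term of $(\Psi_{n,i},\Psi_{n,i})$ is $q^{-2d}\sum e_\mu^2$.
Lemma \ref{norm} gives $d=0$ and $\sum e_\mu^2=1$. By Lemma \ref{bar}, each $c_\mu$ is
then the constant $e_\mu$.

At $q=1$, the vector $G^{up}(\mu)$ is $m_\mu$ plus lexicographically smaller terms. So
Lemma \ref{lead} gives $c_\mu=1$ for $\mu=\mu_i^{(n)}$. Since $\sum c_\mu^2=1$, all
the other $c_\mu$ vanish. Thus $\Psi_{n,i}=G^{up}(\mu_i^{(n)})$, and \eqref{sum} is
the theorem. \qed

\section{Composition Factors of the Polynomial Representation}

\subsection{Classification of subrepresentations}
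\begin{thm}\label{kas}
Under \eqref{par}, the only subrepresentations of $V_n$ are $I_0,\dots,I_{N+1}$. In
particular, \eqref{chain} is a composition series.
\end{thm}

\subsection{Proof of the classification}
\subsubsection{Key Lemmas}
Let $\Gamma$ be the group generated by $\zeta$ and $\tau$. The \emph{clusters} of a
point $z$ are the classes of indices modulo $n$ under the relation
$z_i/z_j\in\Gamma$. We call $z$ \emph{tame} if each cluster is a single index or
consists of the $\ell$ indices of a wheel. At a tame point, \eqref{par} shows that the
pairs $(i,j)\in\bb Z^2$ with $z_j=\zeta z_i$ are exactly the links.

We say that $w\in W_n$ \emph{reverses} $(i,j)$ if $i<j$ and $w(i)>w(j)$. Let
$\Delta_w$ be the product of $\zeta x_i-x_j$ over the reversed pairs with
$1\le i\le n$. For subrepresentations $J\subset J'$, let $\Supp(J'/J)$ be the set of
zeros of the annihilator of $J'/J$ in $V_n$.

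\begin{lem}\label{move}
Let $J\subset J'$ be subrepresentations.
\begin{enumerate}[(1)]
\item If $f\in J$ and $w\in W_n$, then $\Delta_wf^w\in J$.
\item If $z\in\Supp(J'/J)$ and $w$ reverses no pair within a cluster of $z$, then
$wz\in\Supp(J'/J)$.
\end{enumerate}
\end{lem}
\begin{proof}
For shifts and simple reflections, (1) follows from \eqref{T}. Along a reduced
expression the factors multiply to $\Delta_w$, up to a nonzero scalar. If
$gJ'\subset J$, then (1) for $w^{-1}$ and for $w$ gives
$\Delta_w(\Delta_{w^{-1}})^wg^wJ'\subset J$. Up to a scalar,
$(\Delta_{w^{-1}})^w$ is the product of $\zeta x_j-x_i$ over the pairs reversed by
$w$. In (2), neither of the first two factors vanishes at $z$, so $g(wz)=0$.
\end{proof}

The next lemma will be applied to one cluster at a time.

\begin{lem}\label{fin}
Let $E\neq0$ be an $X$-locally finite right module over $\HH_k\otimes\Omega$. Suppose
that $E$ has only finitely many weights up to scalar multiples.
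\begin{enumerate}[(1)]
\item There are $c\in\Omega^\times$ and $0\ne v\in E$ with $vT_i=\zeta^{1/2}v$ and
$vX_i=c\zeta^{i-1}v$ for all $i$.
\item $k=1$ or $k=\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume $k>1$. By \eqref{par} and the divisibility of $\bb Q$, there is a homomorphism
$\log:\Omega^\times\to\bb Q$ with $\log\zeta=r$ and $\log\tau=-\ell$.

(1) The function $h(z)=\sum_i(\log z_i-\min_j\log z_j)$ is invariant under scaling and
permutation. Choose an eigenvector $v$ whose weight $z$ maximizes $h$. Let $L$ be the
module it generates over the affine Hecke algebra. Symmetric polynomials in $X$ act on
$L$ by their values at $z$, so all weights of $L$ are permutations of $z$.

Suppose a weight $z'$ of $L$ has an entry of minimal logarithm in position $i>1$.
Applying $\omega^{k-i+1}$ produces the weight
$(\tau z'_i,\dots,\tau z'_k,z'_1,\dots,z'_{i-1})$ of $E$, at which $h$ is larger by
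$(i-1)\ell$. This is impossible. So $c=z_1$ is the only entry of $z$ of minimal
logarithm, and every weight of $L$ begins with $c$.

On $L$ we have $\prod_j(X_1-z_j)=\prod_j(X_1-X_j)=0$, and the factors $X_1-z_j$ with
$j>1$ are invertible. Hence $X_1=c$ and $X_2=cT_1^2$ on $L$. By minimality,
$c\zeta^{-1}$ is not an eigenvalue of $X_2$, so $T_1=\zeta^{1/2}$ on $L$. Every $T_i$
is conjugate to $T_1$, and $X_{i+1}=T_iX_iT_i$. This proves (1).

(2) Extend scalars to $\Omega$, and twist the submodule generated by $v$ using (D3).
By (D2) it becomes a quotient $V_k/J_0\neq0$ with finitely many $Y$-weights up to
scalars. Also by (D2), the ideal $J_0$ is homogeneous, the entries of a weight in
degree $0$ have product $1$, and each weight has finite multiplicity. So the degree
$0$ part of $V_k/J_0$ is finite-dimensional, and $J_0$ has finitely many zeros up to
scalars. Evaluation at one of these zeros generates a submodule of
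$\Hom_\Omega(V_k/J_0,\Omega)$ whose weights are zeros of $J_0$. Applying (1) to it and
using homogeneity, we obtain
\begin{equation}\label{van}
J_0\text{ vanishes at }(1,\zeta,\dots,\zeta^{k-1}).
\end{equation}

Suppose $k\neq\ell$. Put $j=1$ if $k<\ell$, and $j=\ell$ if $k>\ell$. Let $K$ be large
and consider $P=P_{(K^j)}$ in $k$ variables. The entries of the eigenvalue attached to
$\lambda$ have logarithms $r\rho_i-\ell\lambda_i$ at $t=\zeta$. Suppose
$\lambda\unlhd(K^j)$ gives the same multiset as $(K^j)$. Then its first $j$ parts are
near $K$ and the others are near $0$. Adding the first $j$ logarithms gives
$\lambda_1+\dots+\lambda_j=jK$, so $\lambda=(K^j)$. By the triangularity in (D4), $P$
is therefore regular at $t=\zeta$. Since $0<j<k$ and $K$ is large, no permutation of
its eigenvalue is a weight of $V_k/J_0$. Hence $P|_{t=\zeta}\in J_0$.

Now take $n=k$ in \eqref{ev}. A factor $1-\tau^at^b$ with $b\ge1$ vanishes at
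$t=\zeta$ exactly when $(b,a)\in\bb Z(\ell,r)$, and that zero is simple. If $k<\ell$,
no factor vanishes. If $k>\ell$, exactly one factor vanishes in the numerator and
exactly one in the denominator. In both cases \eqref{ev} is nonzero at $t=\zeta$,
contradicting \eqref{van}.
\end{proof}

\begin{lem}\label{tame}
The support of every nonzero subquotient $M=J'/J$ of $V_n$ contains a tame point.
\end{lem}
\begin{proof}
Choose $z\in\Supp M$ such that $\bb K(z)$ has transcendence degree $\dim\Supp M$.
Every point of $W_nz\cap\Supp M$ has the same property, so it is a generic point of
one of the finitely many components of $\Supp M$. At such a point, a ratio of
coordinates that lies in $\Gamma\subset\bb K$ is constant on the component. Hence
these ratios take only finitely many values.

Fix a cluster of $z$. By Lemma \ref{move}(2), we may move it to the positions
$1,\dots,k$ without changing the order within any cluster. Let $S$ be the
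multiplicative set generated by the $x_i-\gamma x_j$ with $1\le i\le k<j\le n$ and
$\gamma\in\Gamma$. No element of $S$ vanishes at $z$.

The algebra $\HH_k$ acts on $S^{-1}V_n$ through the first $k$ variables, and preserves
$S^{-1}J$ and $S^{-1}J'$. For $T_1,\dots,T_{k-1}$ this holds because denominators can
be taken symmetric in $x_1,\dots,x_k$. The elements $\omega^{\pm1}$ of $\HH_k$ act as
$f\mapsto f^w$, where $w$ reverses only pairs with exactly one index in the cluster.
Then $\Delta_w$ is invertible in $S^{-1}V_n$, and Lemma \ref{move}(1) applies. So
$S^{-1}M$ is an $\HH_k$-module, and the action commutes with $x_{k+1},\dots,x_n$.

Since $z\in\Supp M$, there is a nonzero $\phi\in\Hom_{\bb K}(S^{-1}M,\Omega)$ with
$\phi(fy)=f(z)\phi(y)$ for $f\in V_n$ and $y\in S^{-1}M$. Let $E$ be the right
$\HH_k\otimes\Omega$-module generated by $\phi$. By (D1) it is $X$-locally finite, and
each of its weights $z'$ gives a point $(z',z_{k+1},\dots,z_n)$ of $W_nz\cap\Supp M$.
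By the first paragraph, Lemma \ref{fin} applies to $E$. Thus $k=1$ or $k=\ell$, and we
may replace $(z_1,\dots,z_k)$ by a weight $c(1,\zeta,\dots,\zeta^{k-1})$. When
$k=\ell$, the cluster is now the wheel $1<2<\dots<\ell<1+rn$.

These operations preserve the wheels in the other clusters. Treating the clusters one
after another, we reach a tame point.
\end{proof}

Write $J_z$ for the localization of an ideal $J$ at the prime ideal of $z$.

\begin{lem}\label{link}
Let $J$ be a subrepresentation with $J\not\subset I_m$, and let $z$ be a tame point
with $k\ge m$ wheels. Let $\Lambda$ be a set of $k-m$ links belonging to distinct
wheels. Then $\prod_{(i,j)\in\Lambda}(\zeta x_i-x_j)\in J_z$.
\end{lem}
\begin{proof}
Choose $f\in J$ and a component $C$ of $Z_m$ on which $f$ is not identically zero.
Consider those $w\in W_n$ that send the $m$ wheels not meeting $\Lambda$, in order,
onto translates of the wheels defining $C$. Then $wz\in C$.

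Number each remaining wheel so that its link in $\Lambda$ is $(j_{\ell-1},j_\ell)$,
and require $w(j_{a+1})-w(j_a)>rn$ for $0\le a\le\ell-2$. Then $w$ reverses the links
in $\Lambda$ and no other links. We are still free to add multiples of $n$ to $w$ on
each of the $m$ wheels, on each singleton cluster and at each $j_0$, and to enlarge
the above differences by multiples of $n$. After an invertible monomial change of the
parameters of $C$, these choices multiply the parameters independently by infinitely
many powers of $\tau$. So the points $wz$ are Zariski dense in $C$, and $f(wz)\neq0$
for one such $w$.

By Lemma \ref{move}(1), $\Delta_wf^w\in J$. The function $f^w$ does not vanish at $z$,
and the factors of $\Delta_w$ that vanish at $z$ are exactly those indexed by
$\Lambda$.
\end{proof}

\subsubsection{Proof of Theorem \ref{kas}}
Let $J\neq0$ be a subrepresentation, and let $m\ge1$ be minimal with $J\subset I_m$.
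Suppose $J\neq I_m$. By Lemma \ref{tame}, $\Supp(I_m/J)$ contains a tame point $z$,
say with $k$ wheels. We obtain a contradiction by showing that $I_m\subset J_z$.

If $k<m$, then $J\not\subset I_k$. Lemma \ref{link} with $\Lambda=\emptyset$ gives
$1\in J_z$.

Let $k\ge m$. From each wheel take the $\ell-1$ linear forms
$\zeta x_{j_a}-x_{j_{a+1}}$ with $0\le a\le\ell-2$. Together they are linearly
independent, so we can complete them to a basis of linear forms. Let $f\in I_m$. After
multiplying by a unit, we may expand $f$ as a polynomial in this basis. For any $m$ of
the wheels, $f$ vanishes on the linear subspace cut out by their forms. So each
monomial of $f$ contains a form from one of these $m$ wheels. As this holds for every
choice of $m$ wheels, each monomial contains forms from at least $k-m+1$ distinct
wheels. Since $J\not\subset I_{m-1}$, Lemma \ref{link} puts each such monomial in
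$J_z$. Hence $f\in J_z$. \qed

\subsubsection{Two Remarks}\label{rems}
\begin{rem}[Prior work on Theorem \ref{main}]
As recorded in \cite{E}, Miyachi \cite{Mi} determined the values at $q=1$ and
conjectured the formula that Enomoto proved. The first relation in \eqref{eig}
corresponds to the induction step of \cite{E}. Recognizing global basis elements by
bar-invariance and norm is an idea of Kashiwara \cite{Kas} and Lusztig
\cite[Chapter 14]{Lus1}. The form of $\Psi_n(t)$ is suggested by the $q$-analogue of
Steinberg's tensor product theorem \cite[Theorem 5.1]{LT1}. The characters in Lemma
\ref{lead} are analogues of those in Doty's description of symmetric powers \cite{Do}.
Neither of the last two results is used in our proof.
\end{rem}

\begin{rem}[Prior work on Theorem \ref{kas}]
The plan of studying a subquotient at a generic point of its support comes from
Etingof and Stoica \cite{ES}. The localization in Lemma \ref{tame}, which is in the
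spirit of Lusztig's reduction \cite{Lus2}, takes the place of the functors of
\cite{BE}. Lemma \ref{fin}(2) is the DAHA counterpart of the restriction found in
\cite{BEG} on finite-dimensional representations of type $A$; only its short proof is
offered as a contribution. The use of intertwiners and evaluation formulas to study
the polynomial representation goes back to Cherednik \cite{Ch}. Kasatani \cite{Kasa}
proved the irreducibility of $I_1$ by that method.
\end{rem}

\end{document}
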